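\documentclass[aps,prc,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Two-sided bounds on the electromagnetic and strong contributions to dAu
coherent inelastic diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We bound both contributions to coherent inelastic diffraction, $dAu \to XAu$, from above and below.
Four measured moments of the photoabsorption cross section confine the electromagnetic contribution at RHIC to
$295$--$329$ mb, well above the existing estimate of 214 mb.
For the strong contribution we find the exact range allowed by the first three moments of the distribution of cross
section fluctuations. For any projectile nucleus and any target, its ends are attained by two explicit two-state
distributions. It follows that the standard estimate, 22 mb, is a lower bound when the skewness is not positive,
and that photon exchange dominates for every shape of the distribution with the accepted mean and dispersion.

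\end{abstract}

\maketitle

In deuteron--gold (dAu) collisions at the Relativistic Heavy Ion Collider (RHIC), the deuteron can be excited while
the gold nucleus stays intact. This happens either through absorption of a quasi-real photon in an ultra-peripheral
collision (UPC)~\cite{Baltz} or through the strong interaction at the edge of the nucleus.
The breakup $dAu \to npAu$ was calculated in Ref.~\cite{KV} and serves as a luminosity monitor.
Our subject is the inelastic channel $dAu \to XAu$, in which at least one nucleon is excited.

Guzey and Strikman~\cite{GS08} estimated its electromagnetic and strong parts at $\sqrt{s}=200$ GeV as
$\sigma_{\rm e.m.}=214$ mb and $\sigma_{\rm dd}=22$ mb, and concluded that photon exchange dominates.
The same method gave $450\pm23$ mb and $7.4\pm4.0$ mb for pPb collisions at the LHC~\cite{GSZ}.
Each part contains an approximation whose error was not bounded.
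The electromagnetic part uses a smooth photon--proton cross section starting near 0.3 GeV, although the photon flux
favors the resonance region. The strong part uses the leading term of an expansion in cross section
fluctuations~\cite{FMS}, which at RHIC energies is only qualitatively accurate~\cite{GS05}.

In this paper we keep the physical framework of Ref.~\cite{GS08}, including the separate treatment of the two
mechanisms, and replace both approximations by inequalities. At $\sqrt{s}=200$ GeV we obtain
\begin{equation}
295\ {\rm mb} \le \sigma^{dAu\to XAu}_{\rm e.m.} \le 329\ {\rm mb}\,,
\qquad
\sigma^{dAu\to XAu}_{\rm dd} < 220\ {\rm mb}\,.
\label{eq:main}
\end{equation}
The errors of the photoabsorption data move the two electromagnetic limits by at most 7 and 9 mb.
The bound on $\sigma_{\rm dd}$ holds for every distribution of cross section fluctuations with the mean and
dispersion used in Ref.~\cite{GS08}. It follows from a general result, Eq.~(\ref{eq:theorem}), which gives the exact
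minimum and maximum of coherent diffraction for any projectile nucleus and target.
All numerical bounds below follow from the closed formulas displayed.

The electromagnetic cross section for a projectile of $N$ nucleons is~\cite{Baltz,GS08}
\begin{equation}
\sigma_{\rm e.m.}=N\,\frac{2Z^2\alpha}{\pi}\int_{\omega_0}^{\infty}\frac{d\omega}{\omega}\,
n\!\left(\frac{\omega}{\omega_m}\right)\sigma^{\gamma p}(\omega)\,,
\qquad
n(\xi)=\int_\xi^\infty dy\,y\,K_1^2(y)\,.
\label{eq:em}
\end{equation}
Here $\omega$ is the photon energy and $\gamma$ the Lorentz factor of the nucleus, both in the projectile rest frame;
$\omega_0=0.145$ GeV is the pion threshold; $\omega_m=\gamma/b_{\rm min}$; and $b_{\rm min}$ is the minimal impact
parameter. As in Ref.~\cite{GS08}, the photon--deuteron cross section is taken to be $2\sigma^{\gamma p}$.
The cut $\omega<\gamma/R_A$ imposed there changes the result by less than 1 mb, and we omit it.
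For small $\xi$,
\begin{equation}
n(\omega/\omega_m)=L+O(\xi^2\ln\xi)\,,\qquad L=\ln\frac{\omega_c}{\omega}\,,\qquad
\omega_c=2e^{-\gamma_E-1/2}\,\omega_m\,,
\label{eq:log}
\end{equation}
where $\gamma_E$ is Euler's constant. We split the integral in Eq.~(\ref{eq:em}) at $\omega_1=2$ GeV into
$I_{\rm low}+I_{\rm high}$. Below $\omega_1$ we have $\xi<0.004$ in all cases considered, and the remainder in
Eq.~(\ref{eq:log}) is below $10^{-4}$. From now on energies are in GeV.

We bound $I_{\rm low}$ using only $\sigma^{\gamma p}\ge0$ and the moments
\begin{equation}
M_k=\int_{\omega_0}^{\omega_1}d\omega\,\sigma^{\gamma p}(\omega)\,t^k\,,\qquad t=\omega^{-2}\,,\qquad k=0,1,2,3\,.
\end{equation}
The finite-energy sum rule analysis of Ref.~\cite{GHLS} gives $M_0/(2\pi^2)=18.60(31)~\mu$b\,GeV.
The two fits of Ref.~\cite{GHP} give on average $14.0(2)\times10^{-4}$ fm$^3$ for the Baldin sum rule,
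$6.04(12)\times10^{-4}$ fm$^5$ for the fourth-order sum rule and $4.39(9)\times10^{-4}$ fm$^7$ for the sixth-order one.
(For the last two we keep the errors of a single fit.)
These numbers equal $M_{1,2,3}/(2\pi^2)$ plus the contributions from $\omega>\omega_1$, which are $0.64$, $0.002$
and a negligible amount in the same units. In units of $\mu$b and GeV,
\begin{equation}
M_0=367(6)\,,\quad M_1=1336(20)\,,\quad M_2=1.551(31)\times10^4\,,\quad M_3=2.90(6)\times10^5\,.
\label{eq:moments}
\end{equation}
The central values correspond to $M_{1,2,3}/M_0=3.640,\ 42.25,\ 788.9$.

In terms of $t$, which runs from $0.25$ to $47.56$,
\begin{equation}
I_{\rm low}=\int_{\omega_0}^{\omega_1} d\omega\,\sigma^{\gamma p}\,\phi(t)\,,\qquad
\phi(t)=\sqrt{t}\,\Big(\ell+\tfrac12\ln t\Big)\,,\qquad \ell=\ln\omega_c\,.
\end{equation}
Differentiation gives $\phi^{(4)}=-(15L-8)\,t^{-7/2}/16$. This is negative on the whole interval, since $L>5$.
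The four ratios $M_k/M_0$ are reproduced by each of the following sets of nodes and weights, as substitution shows:
\begin{eqnarray}
{\rm Gauss:}\quad && t_i=1.871,\ 20.03\,;\qquad\quad\ \ w_i=0.9026,\ 0.0974\,, \nonumber\\
{\rm Lobatto:}\quad && t_i=0.25,\ 9.908,\ 47.56\,;\quad w_i=0.66595,\ 0.32970,\ 0.00435\,.
\end{eqnarray}
For either set, let $Q$ be the cubic that equals $\phi$ at the nodes and is tangent to it at the interior nodes.
The interpolation remainder is $\phi-Q=\phi^{(4)}(t')\,\Pi(t)/24$ for some $t'$ in the interval.
For the Gauss set $\Pi=(t-t_1)^2(t-t_2)^2\ge0$, and for the Lobatto set $\Pi=(t-t_1)(t-t_2)^2(t-t_3)\le0$.
Hence $Q_{\rm L}\le\phi\le Q_{\rm G}$. The integral of a cubic is fixed by the four moments, so
$\int d\omega\,\sigma^{\gamma p}Q=M_0\sum_i w_i\phi(t_i)$. Evaluating the two sums, we find
\begin{equation}
(514\,\ell+373)\ \mu{\rm b}\ \le\ I_{\rm low}\ \le\ (613\,\ell+382)\ \mu{\rm b}\,.
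\label{eq:low}
\end{equation}
The two discrete spectra saturate these limits, so the four moments alone cannot give a narrower interval.

Above $\omega_1$ we use the fit to the data of Ref.~\cite{GHLS},
$\sigma^{\gamma p}=(68.0\,\omega^{0.097}+99.0\,\omega^{-1/2})~\mu$b, whose coefficients have errors of
$0.2$ and $1.15~\mu$b. An integration by parts and the standard Mellin transform of $K_1^2$ give
\begin{equation}
\int_0^\infty d\xi\,\xi^{\lambda-1}n(\xi)=C(\lambda)=
\frac{2^\lambda\,\Gamma(2+\lambda/2)\,\Gamma^3(1+\lambda/2)}{\lambda^2\,\Gamma(2+\lambda)}\,,\qquad \lambda>0\,.
\end{equation}
Subtracting the range $\omega<\omega_1$ with the help of Eq.~(\ref{eq:log}), we obtain
\begin{equation}
J(\lambda)\equiv\int_{\omega_1}^\infty d\omega\,\omega^{\lambda-1}n(\omega/\omega_m)=
\omega_m^\lambda\,C(\lambda)-\omega_1^\lambda\left(\frac{\ell-\ln\omega_1}{\lambda}+\frac1{\lambda^2}\right).
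\label{eq:J}
\end{equation}
The neglected remainder is integrable at $\omega=0$ for $\lambda>-2$, so Eq.~(\ref{eq:J}) extends to this range by
analytic continuation. Thus $I_{\rm high}=[68.0\,J(0.097)+99.0\,J(-1/2)]~\mu$b, with $C(0.097)=102.75$ and
$C(-1/2)=5.398$.

For dAu at RHIC we take $b_{\rm min}=6.7+1.88=8.58$ fm and $\gamma=2.3\times10^4$.
(Ref.~\cite{GS08} prints $2.3\times10^5$, but its maximal photon energy of 670 GeV corresponds to our value, which is
also that of Ref.~\cite{GS05}.) Then $\omega_m=529$ GeV, $\ell=5.887$, $J(0.097)=17.84$ and $J(-1/2)=4.751$. This gives
\begin{equation}
3.40\ {\rm mb}\le I_{\rm low}\le3.99\ {\rm mb}\,,\qquad I_{\rm high}=1.68\ {\rm mb}\,.
\end{equation}
Multiplication by $4Z^2\alpha/\pi=57.99$ yields the first result in Eq.~(\ref{eq:main}).
Table~\ref{tab:em} adds two LHC cases, each with the $b_{\rm min}$ of the earlier calculation.
The LHC entries also depend on extrapolating the high-energy fit beyond HERA energies.

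\begin{table}[h]
\begin{center}
\begin{tabular}{lccccccc}
\hline
 & $\sqrt{s}$, TeV & $\gamma$ & $b_{\rm min}$, fm & $\ell$ & $I_{\rm high}$, mb & $\sigma_{\rm e.m.}$, mb & earlier, mb\\
\hline
dAu & 0.2  & $2.3\times10^4$  & 8.58 & 5.887  & 1.68  & 295--329   & 214~\cite{GS08}\\
dPb & 6.2  & $2.21\times10^7$ & 8.66 & 12.745 & 9.61  & 1033--1113 & 828~\cite{GS08}\\
pPb & 8.16 & $3.78\times10^7$ & 7.80 & 13.387 & 10.82 & 565--606   & $450\pm23$~\cite{GSZ}\\
\hline
\end{tabular}
\caption{Bounds on the electromagnetic cross section from Eqs.~(\ref{eq:low}) and (\ref{eq:J}), for the central values
of the photoabsorption input.}
\label{tab:em}
\end{center}
\end{table}

The experimental errors are easy to propagate, because $Q_{\rm L}\le\phi\le Q_{\rm G}$ holds whatever the true
moments are. At RHIC,
\begin{eqnarray}
Q_{\rm L}&=&1.865+2.953\,t-0.1053\,t^2+0.001393\,t^3\,,\nonumber\\
Q_{\rm G}&=&3.126+3.101\,t-0.1326\,t^2+0.002616\,t^3\,.
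\end{eqnarray}
Adding linearly the errors of Eq.~(\ref{eq:moments}) and of $I_{\rm high}$ gives the 7 and 9 mb quoted above.
The error of the approximation $\sigma^{\gamma d}=2\sigma^{\gamma p}$ is separate, and we can only estimate it.
Per nucleon, the deuteron fit of Ref.~\cite{GHLS} lowers $M_0$ by 6\% and $I_{\rm high}$ by 3\%, while the Baldin
integral for the neutron is about 5\% above that for the proton~\cite{Babusci}.
Changes of this size are much smaller than the gap between 214 and 295 mb.

We now turn to the strong contribution. In the formalism of cross section fluctuations~\cite{GW,MP,Blaettel}, each
projectile nucleon interacts with a cross section $\sigma\ge0$ drawn independently from a distribution $P$.
Its amplitude to cross a nuclear thickness $T$ is $e^{-x\sigma}$, where $x=T/2$. Define
\begin{equation}
m(x)=\langle e^{-x\sigma}\rangle\,,\qquad v(x)=\langle e^{-2x\sigma}\rangle-m^2(x)\,,
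\end{equation}
where the brackets denote the average over $P$. The cross section is the integrated variance of the product of the
nucleon amplitudes,
\begin{equation}
\sigma_{\rm dd}[P]=\int d^2b\int d\tau\,|\psi|^2\,F\,,\qquad
F=\prod_{i=1}^N\left(m_i^2+v_i\right)-\prod_{i=1}^N m_i^2\,.
\label{eq:dd}
\end{equation}
Here $\psi$ is the wave function of the projectile, $d\tau$ integrates over the transverse positions of its nucleons,
and $m_i$, $v_i$ are evaluated at the thickness $T_i$ seen by nucleon $i$.
For the deuteron, $T_{1,2}=T(\vec b\pm\vec r_t/2)$, and Eq.~(\ref{eq:dd}) is the formula of Ref.~\cite{GS08} before
any expansion is made.

Scattering data constrain only the lowest moments of $P$~\cite{Blaettel}.
The total NN cross section gives the mean $\bar\sigma$, NN diffraction gives the variance $\omega_\sigma\bar\sigma^2$,
and pd diffraction constrains the third central moment.
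Let ${\cal P}$ be the class, assumed non-empty, of all distributions on $\sigma\ge0$ with this mean and variance and
with third central moment at most $\mu_3$. We single out two of its members. The first is
\begin{equation}
P_+=p\,\delta(\sigma)+q\,\delta(\sigma-\sigma_*)\,,\qquad
p=1-q=\frac{\omega_\sigma}{1+\omega_\sigma}\,,\qquad \sigma_*=(1+\omega_\sigma)\,\bar\sigma\,.
\end{equation}
It saturates the inequality $\langle\sigma\rangle\langle\sigma^3\rangle\ge\langle\sigma^2\rangle^2$, so it has the
smallest possible third moment and belongs to ${\cal P}$. The second is
\begin{equation}
P_-=w\,\delta(\sigma-\sigma_1)+(1-w)\,\delta(\sigma-\sigma_2)\,,\qquad
\sigma_{1,2}=\bar\sigma+\kappa\mp\sqrt{\kappa^2+\omega_\sigma\bar\sigma^2}\,,
\end{equation}
with $\kappa=\mu_3/(2\omega_\sigma\bar\sigma^2)$, $w=(\sigma_2-\bar\sigma)/d$ and $d=\sigma_2-\sigma_1$.
Its third central moment is exactly $\mu_3$. The same inequality is equivalent to $\sigma_1\sigma_2\ge0$, so
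$\sigma_1\ge0$.

Our general result is the following. {\it If $0<\omega_\sigma\le1$, then for every projectile wave function, every
target profile and every $P$ in ${\cal P}$,}
\begin{equation}
\sigma_{\rm dd}[P_-]\ \le\ \sigma_{\rm dd}[P]\ \le\ \sigma_{\rm dd}[P_+]\,.
\label{eq:theorem}
\end{equation}
{\it The inequalities hold at each impact parameter, and the upper one needs no information on the third moment.}
Mixtures of $P_-$ and $P_+$ belong to ${\cal P}$ and give all intermediate values, so Eq.~(\ref{eq:theorem}) is the
exact allowed range.

To derive it, note that $F$ is a polynomial in the $m_i^2$ and $v_i$ with non-negative coefficients.
It therefore suffices to show that, for all $x>0$,
\begin{equation}
m_-\le m\le m_+\,,\qquad v_-\le v\le v_+\,,
\label{eq:mv}
\end{equation}
where the subscripts refer to $P_\pm$. Let $Q_2[g]$ be the quadratic in $\sigma$ that equals a function $g$ at $0$
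and is tangent to it at $\sigma_*$. Let $Q_3[g]$ be the cubic tangent to $g$ at $\sigma_1$ and $\sigma_2$.
Comparing moments, we have for every $P$ in ${\cal P}$
\begin{equation}
\langle Q_2[g]\rangle=\langle g\rangle_+\,,\qquad
\langle Q_3[g]\rangle\ge\langle g\rangle_-\quad\mbox{if the $\sigma^3$ coefficient of $Q_3[g]$ is negative.}
\label{eq:Q}
\end{equation}

The bounds on $m$ are classical~\cite{KS,Eckberg}. The function $g=e^{-x\sigma}$ has $g'''<0$ and $g^{(4)}>0$.
By the interpolation remainder formula, $Q_3[g]\le g\le Q_2[g]$ for $\sigma\ge0$, and the leading coefficient of
$Q_3[g]$ is negative. Equation~(\ref{eq:Q}) then gives $m_-\le m\le m_+$.
The bounds on $v$ need a different argument, because $v$ is not linear in $P$.

For the upper bound, take $g=(e^{-x\sigma}-m_+)^2$. Then $v\le\langle g\rangle$, with equality for $P_+$.
Set $y=x\sigma_*$ and $u=e^{-y}$, so that $m_+=p+qu$. The leading coefficient $c$ of $Q_2[g]$ satisfies
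\begin{equation}
c\,\sigma_*^2=g(0)-g(\sigma_*)+\sigma_*g'(\sigma_*)=(q-p)(1-u)^2+2p\,y\,u\,(1-u)>0\,,
\end{equation}
since $\omega_\sigma\le1$ means $p\le q$. Consider $h=Q_2[g]-g$ on the whole real line. Its third derivative,
\begin{equation}
h'''=2x^3e^{-x\sigma}\left(4e^{-x\sigma}-m_+\right),
\end{equation}
has one simple zero. By Rolle's theorem, $h$ has at most four zeros, counted with multiplicity.
Their number is odd, because $h\to\pm\infty$ as $\sigma\to\pm\infty$.
Hence the simple zero at $0$ and the double zero at $\sigma_*$ are the only ones, and $h\ge0$ for $\sigma\ge0$.
It follows that $v\le\langle g\rangle\le\langle Q_2[g]\rangle=v_+$.

For the lower bound, take $g=(\bar\sigma-\sigma)e^{-x\sigma}$. Then $\langle g\rangle$ is minus the covariance of
$\sigma$ and $e^{-x\sigma}$, and is positive. The Cauchy--Schwarz inequality gives
\begin{equation}
v\ge\frac{\langle g\rangle^2}{\omega_\sigma\bar\sigma^2}\,,
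\end{equation}
with equality for any two-state distribution. It remains to show that $\langle g\rangle\ge\langle g\rangle_-$.
Now set $y=xd$ and $u=e^{-y}$. The leading coefficient $c$ of $Q_3[g]$ satisfies
\begin{eqnarray}
c\,d^2&=&g'(\sigma_1)+g'(\sigma_2)-2\,\frac{g(\sigma_2)-g(\sigma_1)}{d}\nonumber\\
&=&e^{-x\sigma_1}\Big\{(1-w)(1-y-u)+w\,[(1+y)u-1]\Big\}<0\,,
\end{eqnarray}
since $e^{-y}>1-y$ and $e^{y}>1+y$. The function $h=g-Q_3[g]$ has
$h^{(4)}=x^3e^{-x\sigma}[4+x(\bar\sigma-\sigma)]$, so it has at most five real zeros.
Their number is even, because $h\to+\infty$ at both ends of the real line.
Hence the double zeros at $\sigma_1$ and $\sigma_2$ are the only ones, and $h\ge0$.
By Eq.~(\ref{eq:Q}), $\langle g\rangle\ge\langle Q_3[g]\rangle\ge\langle g\rangle_-$.
This completes the proof of Eqs.~(\ref{eq:mv}) and (\ref{eq:theorem}).

The condition $\omega_\sigma\le1$ cannot be dropped. For $\omega_\sigma>1$, a distribution with the given mean and
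variance can have weight $1/2$ at $\sigma=0$. At large $x$ it has $v\to1/4$, whereas $v_+\to pq<1/4$.

The lower bound determines the status of the usual approximation. We have
$v_-=4w(1-w)\,e^{-x(\sigma_1+\sigma_2)}\sinh^2(xd/2)$ and $w(1-w)d^2=\omega_\sigma\bar\sigma^2$.
Using $\sinh z\ge z$, $m\ge e^{-x\bar\sigma}$ and $F\ge v_1m_2^2+v_2m_1^2$, we find
\begin{equation}
\sigma^{dA\to XA}_{\rm dd}\ \ge\ \frac{\omega_\sigma\bar\sigma^2}{2}\int d^2b\,d^2r_t\,|\psi_D(r_t)|^2\,T_1^2\,
e^{-(\bar\sigma+\kappa)T_1-\bar\sigma T_2}\,.
\label{eq:lower}
\end{equation}
At $\kappa=0$ the right-hand side is the expression that was evaluated in Ref.~\cite{GS08}.
Its value, 22 mb, is therefore a lower bound for every distribution whose skewness is not positive.
The same holds for the proton formula of Refs.~\cite{FMS,GSZ}.
For positive skewness the shift $\kappa$ must be kept.

The upper bound is expressed through the ordinary Glauber profile with a rescaled cross section,
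$G(b)=1-\exp[-\sigma_*T(b)/2]$, since $m_+=1-qG$ and $v_+=pq\,G^2$. For a proton projectile it reads
\begin{equation}
\sigma^{pA\to XA}_{\rm dd}\ \le\ \frac{\omega_\sigma}{(1+\omega_\sigma)^2}\int d^2b\,G^2(b)\ \le\
\omega_\sigma\,\sigma^{pA}_{\rm el}\,,
\label{eq:proton}
\end{equation}
where the last step uses $\sigma^{pA}_{\rm el}=\int d^2b\,(1-m)^2$ and $1-m\ge qG$.

For the deuteron we bound $\sigma_{\rm dd}[P_+]$ in closed form. In the rest of this calculation $m$ and $v$ refer
to $P_+$. With $W=2m^2+v$, the integrand obeys the identity
\begin{eqnarray}
F&=&\tfrac12\left[F_0(G_1)+F_0(G_2)\right]-\tfrac12\,(v_1-v_2)(W_1-W_2)\,,\nonumber\\
F_0(G)&=&2pq\,G^2(1-qG)^2+p^2q^2G^4\,.
\label{eq:split}
\end{eqnarray}
As $G$ goes from 0 to 1, $v$ increases and $W$ decreases from $2$ to $p+p^2$.
The last term of $F$ is therefore non-negative and at most $\tfrac12(2-p-p^2)|v_1-v_2|$.
Suppose that $T(b)$ decreases with $b$. Along a line parallel to $\vec r_t$ at distance $b'$ from the center, the total
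variation of $v$ is $2v(b')$. Hence $\int d^2b\,|v_1-v_2|\le4r_t\int_0^\infty db\,v(b)$, and
\begin{equation}
\sigma^{dA\to XA}_{\rm dd}\ \le\ \int d^2b\,F_0(G)+2pq\,(2-p-p^2)\,\overline{r_t}\int_0^\infty db\,G^2\,.
\label{eq:upper}
\end{equation}
Here $\overline{r_t}$ is the mean transverse distance between the proton and the neutron.
For an unpolarized deuteron it is $\pi/4$ times the mean distance.
The root-mean-square distance is twice the matter radius and is below 4.0 fm.
Thus $\overline{r_t}<3.15$ fm for any realistic wave function.

At RHIC we use $\omega_\sigma=0.3$ and $\bar\sigma=52$ mb~\cite{GS08,DL}, so that $p=3/13$ and $\sigma_*=6.76$ fm$^2$.
The derivative
\begin{equation}
F_0'=4pq\,G\left[1-3qG+(2q^2+pq)G^2\right]
\end{equation}
is positive for $G>0$, because the discriminant $q(q-4p)$ of the bracket is negative.
We may therefore replace $T$ in Eq.~(\ref{eq:upper}) by any larger function.
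For gold we take the Woods--Saxon density with $R=6.38$ fm and $a=0.535$ fm~\cite{DeVries}, for which
$\rho_0=0.1693$ fm$^{-3}$. Since $\rho(r)\le\rho_0e^{(R-r)/a}$,
\begin{equation}
\tfrac12\sigma_*T(b)\ \le\ \sigma_*\rho_0\,e^{R/a}\,b\,K_1(b/a)\ \le\ e^{(b_0-b)/a_0}\,.
\label{eq:majorant}
\end{equation}
The logarithm of the middle expression has the decreasing derivative $-K_0/(aK_1)$, so it lies below any of its
tangents. This is the second inequality. The tangent at $b=13a$, where the middle expression equals $0.971$, gives
$a_0=0.555$ fm and $b_0=6.94$ fm.

Let $S=\exp[-e^{(b_0-b)/a_0}]$, so that $G\le1-S$. As a function of $b$, $S^k$ is a Gumbel distribution function with
mean $b_k=b_0+a_0(\gamma_E+\ln k)$ and variance $\pi^2a_0^2/6$. Up to terms of order $\exp(-e^{b_0/a_0})$,
\begin{equation}
\int_0^\infty db\,(1-S^k)=b_k\,,\qquad \int d^2b\,(1-S^k)=\pi\left(b_k^2+\frac{\pi^2a_0^2}{6}\right),
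\label{eq:gumbel}
\end{equation}
with $b_{1,2,3,4}=7.260,\ 7.645,\ 7.870,\ 8.030$ fm. The integrands in Eq.~(\ref{eq:upper}) are bounded by
\begin{eqnarray}
F_0(1-S)&=&13^{-4}\left[1080(1-S)-4740(1-S^2)+12000(1-S^3)-6900(1-S^4)\right],\nonumber\\
(1-S)^2&=&2(1-S)-(1-S^2)\,.
\end{eqnarray}
The first term of Eq.~(\ref{eq:upper}) is then at most $8.7$ fm$^2$. The second is at most
$0.6092\times3.15\times6.875\ {\rm fm}^2=13.2$ fm$^2$. Their sum gives
\begin{equation}
\sigma^{dAu\to XAu}_{\rm dd}<220\ {\rm mb}\,,
\end{equation}
which is the second result in Eq.~(\ref{eq:main}).

This number is an upper limit and not a prediction. It overestimates $\sigma_{\rm dd}[P_+]$, and $P_+$ itself contains
a transparent component, which is not expected in QCD~\cite{FMS}.
Nevertheless, the moments alone do allow values far above 22 mb.
Since $\rho\ge\rho_0/2$ for $r\le R$, we have $T\ge\rho_0\sqrt{R^2-b^2}$.
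For $b\le6$ fm this gives $G>0.70$ and $F_0>0.0446$, and Eq.~(\ref{eq:split}) then gives
$\sigma_{\rm dd}[P_+]>50$ mb. An accurate prediction of the strong contribution thus requires information on $P$
beyond its first three moments.

At the LHC we use $\bar\sigma\le98.6$ mb and $\omega_\sigma\le0.142$, the upper end of the range adopted in
Ref.~\cite{GSZ}. For lead we take $R=6.62$ fm, $a=0.546$ fm and $\rho_0=0.1604$ fm$^{-3}$.
The tangent at $b=13.5a$ in Eq.~(\ref{eq:majorant}) gives $a_0=0.566$ fm and $b_0=7.46$ fm.
Equations~(\ref{eq:proton}) and (\ref{eq:gumbel}) then yield $\sigma^{pPb\to XPb}_{\rm dd}<190$ mb.
Since $F\le v_1+v_2$, we also have $\sigma^{dPb\to XPb}_{\rm dd}<380$ mb.
Both limits are well below the electromagnetic cross sections in Table~\ref{tab:em}.

Several ingredients of this work are known. Baryon resonances were included in a Monte Carlo simulation of pAu and pPb
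UPC by Mitsuka~\cite{Mitsuka}. Bounding a spectral integral through its moments is the classical method of Chebyshev,
Markov and Krein~\cite{KS}, which Gordon applied to physical spectra~\cite{Gordon}.
Models with a few eigenstates or with a transparent component have a long history~\cite{MP,AG}.
The dependence of nuclear diffraction on the shape of $P$ was studied for particular parameterizations in
Refs.~\cite{FMS,GS05}, and dAu scattering was treated in the dipole model in Ref.~\cite{Kopeliovich}.
To our knowledge, the extremal property~(\ref{eq:theorem}) and the sum rule bounds~(\ref{eq:low}) have not been given
before.

In summary, photoabsorption sum rules place the electromagnetic cross section of $dAu\to XAu$ at RHIC between 295 and
329 mb, which is 38--54\% above the earlier estimate. The corresponding intervals at the LHC are $1.03$--$1.11$ b for
dPb and $565$--$606$ mb for pPb.
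For the strong contribution we determined the exact range allowed by the first three moments of cross section
fluctuations, for any projectile nucleus and target. The commonly used formula is a lower bound when the skewness is not
positive, and the dAu cross section at RHIC is below 220 mb.
Within the equivalent photon and eikonal approximations, photon exchange therefore dominates in all three reactions,
whatever the shape of the fluctuation distribution.

\end{document}
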